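\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Singular sets of orthogonal complex structures]
{Singular sets of orthogonal complex structures in $\mathbb{R}^4$}
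\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda\subset\R^4$ be closed, with $\cH^{5/2}(\Lambda)=0$. We prove that
every orthogonal complex structure on $\R^4\setminus\Lambda$ is conformally
equivalent to a constant one, or to the one that a real quadric defines on the
complement of a circle. This extends the Liouville theorem of Salamon and
Viaclovsky, who assumed $\cH^1(\Lambda)=0$. If $\Lambda$ lies in countably many
hypersurfaces of class $C^{1,\alpha}$ with $\alpha>1/2$, then
$\cH^3(\Lambda)=0$ suffices, and this is sharp. Both results have local
versions. Whether $\cH^3(\Lambda)=0$ suffices for every closed set is left open.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Identify $\R^4$ with the quaternions $\HH$, oriented by $1,i,j,k$, and let
$S^2\subset\im\HH$ be the unit sphere. The linear complex structures on $\R^4$
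compatible with the metric and the orientation are the left multiplications by
elements of $S^2$.

\begin{definition}
An \emph{orthogonal complex structure}, or \emph{OCS}, on an open set
$\Omega\subset\R^4$ is a $C^1$ map $J:\Omega\to S^2$ which is integrable as an
almost complex structure.
\end{definition}

The notion is conformally invariant, and the graph of an OCS is a complex
surface in the twistor space $\cp^3$ of $S^4$. The two basic examples are
\[
J_0=i\quad\text{on }\HH,\qquad\qquad
\JJ(q)=\frac{\im q}{|\im q|}\quad\text{on }\HH\setminus\R .
\]
The graph of $J_0$ lies in a plane, and that of $\JJ$ is half of a real quadric.

Let $\Lambda\subset\R^4$ be closed, and write $\cH^s$ for Hausdorff measure.
Generalizing a result of Wood \cite{Wood}, Salamon and Viaclovsky proved that an
OCS on $\R^4\setminus\Lambda$ is conformally equivalent to $J_0$ if
$\cH^1(\Lambda)=0$ \cite[Theorem 1.3]{SV}. They also showed that $\JJ$ is the
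only other possibility when $\Lambda$ is a line or a round circle
\cite[Theorem 1.6]{SV}. Our main theorem contains both statements.

\begin{theorem}\label{t1}
Let $\Lambda\subset\R^4$ be closed, with $\cH^{5/2}(\Lambda)=0$, and let $J$ be
an OCS on $\R^4\setminus\Lambda$. Then $J=\phi/|\phi|$, where
\begin{equation}\label{model}
\phi(q)=c+\im(q\bar b)+q\eta\bar q,\qquad c,\eta\in\im\HH,\quad b\in\HH,
\end{equation}
and the zero set $Z$ of $\phi$ is contained in $\Lambda$. There are two
possibilities:

(1) $Z$ is empty or a point, and $J$ is the image of $J_0$ under a conformal
transformation of $S^4$.

(2) $Z$ is a line or a round circle, and $J$ is the image of $\JJ$ under a
conformal transformation of $S^4$.

\noindent In each case $\R^4\setminus Z$ is the maximal domain of $J$.
\end{theorem}

\begin{remark}
In particular, if such a set $\Lambda$ contains no line or round circle, then
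every OCS on its complement is conformally constant. This covers all curves and
surfaces of dimension less than $5/2$, with no regularity assumption.

The case of a parabola was studied by Gentili, Salamon and Stoppato
\cite{GSS}, who describe the question for general $\Lambda$ as open. For
algebraic surfaces, Altavilla and Ballico \cite{AB} showed that planes and real
quadrics are the only irreducible ones whose discriminant locus has dimension
less than two. Chirka's survey \cite{Ch2}, which we know only from its abstract,
contains further removability theorems obtained by complex analysis. His removal
theorem for analytic sets \cite[Theorem 2]{Ch1}, applied to surfaces, concerns
sets of zero $\cH^4$-measure satisfying additional conditions. For the twistor
lines over $\Lambda$, this measure condition means $\cH^2(\Lambda)=0$.
\end{remark}

The exponent in Theorem \ref{t1} cannot exceed $3$, because non-real quadrics
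define OCSes on the complements of solid tori \cite[Theorem 1.13]{SV}. Our second
theorem reaches the exponent $3$ for sets lying in hypersurfaces.

\begin{theorem}\label{t2}
The conclusion of Theorem \ref{t1} holds if $\Lambda$ is closed,
$\cH^3(\Lambda)=0$, and $\Lambda$ is contained in a countable union of embedded
hypersurfaces of class $C^{1,\alpha}$, $\alpha>1/2$. It fails for certain compact
subsets of $S^3$ of arbitrarily small positive $\cH^3$-measure.
\end{theorem}

Both theorems are consequences of a local statement.

\begin{theorem}\label{t3}
Let $U\subset\R^4$ be open, let $\Lambda$ be closed in $U$ with
$\cH^3(\Lambda)=0$, and let $J$ be an OCS on $U\setminus\Lambda$. Assume one of
the following:

(a) $\cH^{5/2}(\Lambda)=0$.

(b) $\Lambda$ lies in a countable union of embedded $C^{1,\alpha}$ hypersurfaces,
$\alpha>1/2$.

(c) $|\nabla J|\in L^{3/2}_\loc(U)$.

\noindent Then $J$ extends to a real-analytic OCS on $U\setminus Z$. Here
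$Z\subset\Lambda$ is closed in $U$, and near each of its points $Z$ is either that
point alone or a regular analytic arc. If $U=\R^4$, the conclusion of Theorem
\ref{t1} holds.
\end{theorem}

\begin{remark}
The optimal statement would be that $\cH^3(\Lambda)=0$ alone implies the
conclusion of Theorem \ref{t1}. We have neither proved nor disproved this. Our
results place the critical exponent in $[5/2,3]$. They also show that a
counterexample must have $\nabla J\notin L^{3/2}_\loc(\R^4)$, with a singular set
that does not satisfy (b).
\end{remark}

The proofs in \cite{SV} extend the graph of $J$ by theorems of Shiffman and
Bishop. We work instead with the differential equation in $\R^4$. Section
\ref{equation} shows that, for an OCS, the Dirac part of $\nabla J$ is pointwise
twice as large as its twistor part. For compactly supported maps the two parts
have equal $L^2$ norms. Section \ref{inequality} turns this discrepancy into an
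estimate at the exponent $3/2$, and Section \ref{weak} describes all weak
solutions in $W^{1,3/2}_\loc$. Sections \ref{removal} and \ref{hyper} show that
(a) and (b) put $J$ in this class.

The idea of removing singularities by estimates below the natural exponent comes
from quasiregular mappings; see Iwaniec and Martin \cite{IM}, and \cite{ACMOU} for
endpoint results in the plane. The sharp constant that we need is an analogue of
the recent solution of Iwaniec's conjecture by Agazzi et al.\ \cite{Agazzi}. We
include a full proof of it.

\section{The integrability equation}\label{equation}

\subsection{The Lee vector field}
Let $I_1,I_2,I_3$ denote left multiplication by $i,j,k$, and write
$J=\sum J_aI_a$. We regard $\nabla J$ as the triple
$(\nabla J_1,\nabla J_2,\nabla J_3)\in\HH^3$.

\begin{lemma}\label{lee}
A $C^1$ map $J:\Omega\to S^2$ is integrable if and only if there is a vector field
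$t$ with
\begin{equation}\label{ocs}
\nabla J_a=-J_at-I_aJt,\qquad a=1,2,3.
\end{equation}
At any point where \eqref{ocs} holds,
\begin{equation}\label{conseq}
|\nabla J|^2=2|t|^2,\qquad \textstyle\sum_a I_a\nabla J_a=2Jt.
\end{equation}
\end{lemma}

\begin{proof}
The Nijenhuis tensor vanishes if and only if $\partial_{Jw}J=J\,\partial_wJ$ for
all vectors $w$ \cite{GH}. This condition and \eqref{ocs} are both unaffected by a
rotation of the triple $(I_a)$, so we may assume that $J=I_3$ at the given point.
Then $\nabla J_3=0$, and the condition reads $\nabla J_2=I_3\nabla J_1$. If we
define $t$ by $\nabla J_1=I_2t$, it becomes
\begin{equation}\label{frame}
\nabla J_1=I_2t,\qquad\nabla J_2=-I_1t,\qquad\nabla J_3=0.
\end{equation}
This is \eqref{ocs}, and it implies \eqref{conseq}.
\end{proof}

The field $2t$ is dual to the Lee form of $J$.

\begin{definition}
A \emph{weak OCS} on $U$ is a map $J\in W^{1,1}_\loc(U;S^2)$ satisfying
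\eqref{ocs} almost everywhere, for some $t$.
\end{definition}

We shall use a standard consequence of absolute continuity on lines. If $\Lambda$
is closed in $U$ and $\cH^3(\Lambda)=0$, then almost every line parallel to a
coordinate axis misses $\Lambda$. Hence, for a weak OCS on $U\setminus\Lambda$ and
$p\ge1$,
\begin{equation}\label{acl}
t\in L^p_\loc(U)\quad\Longrightarrow\quad
J\text{ is a weak OCS in }W^{1,p}_\loc(U).
\end{equation}

\subsection{The Dirac and twistor parts}
For $G=(G_a)\in\HH^3$, set
\[
DG=\sum_aI_aG_a,\qquad (TG)_a=\sqrt{3/2}\,\Big(G_a+\frac13I_aDG\Big).
\]
Since $DD^*=3$, the map $T$ is $\sqrt{3/2}$ times the orthogonal projection onto
$\ker D$. Therefore
\[
\ker T=\{(I_1w,I_2w,I_3w):w\in\HH\},\qquad
|TG|^2=\tfrac32|G|^2-\tfrac12|DG|^2 .
\]
For $\eta\in\im\HH$ and $\xi\in\HH$, write $\eta\otimes\xi=(\eta_a\xi)$. Then
$D(\eta\otimes\xi)=\eta\xi$, and so
\begin{equation}\label{symbol}
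|D(\eta\otimes\xi)|=|T(\eta\otimes\xi)|=|\eta||\xi|.
\end{equation}

If $J$ is a weak OCS and $\chi$ is a Lipschitz function, then \eqref{ocs} gives
\begin{equation}\label{product}
\nabla(\chi J_a)=J_a(\nabla\chi-\chi t)-I_a(\chi Jt).
\end{equation}
The last term defines an element of $\ker T$. It follows that
\begin{equation}\label{two}
|T\nabla(\chi J)|=|\chi t-\nabla\chi|,\qquad
|D\nabla(\chi J)|=|2\chi t+\nabla\chi|.
\end{equation}
The factor $2$ in \eqref{two} is the source of the exponent $5/2$.

\subsection{The twistor equation}
The following fact is classical. The solutions correspond to the real quadratic
forms of \cite[Section 3]{SV}.

\begin{lemma}\label{twistor}
On a connected open set, the smooth maps $\phi$ into $\im\HH$ with
$T\nabla\phi=0$ are the polynomials \eqref{model}.
\end{lemma}

\begin{proof}
The equation says that $\nabla\phi_a=I_aw$ for a vector field $w$. Let $V$ be the
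derivative of $w$. Each $I_aV$ is a Hessian, hence symmetric, so that
$I_aVI_a=V^\top$ for all $a$. Then
\[
V^\top=I_3VI_3=-I_1(I_2VI_2)I_1=-I_1(I_1VI_1)I_1=-V .
\]
Thus $w$ is a Killing field, and $V$ is constant. Moreover $V$ commutes with each
$I_a$, so it is right multiplication by an imaginary quaternion. We may therefore
write $w(q)=b-2q\eta$. The components of \eqref{model} have exactly the gradients
$I_a(b-2q\eta)$.
\end{proof}

\section{An integral inequality}\label{inequality}

\subsection{Burkholder's function}
For $\lambda>0$ and $x,y\ge0$, let
\[
L_\lambda(x,y)=\begin{cases}x^2-y^2,&x+y\le\lambda,\\
2\lambda x-\lambda^2,&x+y>\lambda.\end{cases}
\]
This function is due to Burkholder \cite{Burk}; see \cite{BM} for its relation to
the Beurling--Ahlfors transform. It is Lipschitz and vanishes at the origin, and
\begin{equation}\label{Lmax}
L_\lambda(x,y)=\begin{cases}\max(x^2-y^2,\ 2\lambda x-\lambda^2),&x\le\lambda,\\
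2\lambda x-\lambda^2,&x>\lambda.\end{cases}
\end{equation}

\begin{proposition}\label{burk}
If $v\in W^{1,1}(\R^4;\im\HH)$ has compact support, then
\[
\int L_\lambda\big(|T\nabla v|,|D\nabla v|\big)\ge0\qquad\text{for all }\lambda>0 .
\]
\end{proposition}

\begin{remark}
The sharp $L^p$ inequality for the Beurling--Ahlfors transform is proved in
\cite{Agazzi}, where it is pointed out that the method extends to higher
dimensions. We claim no originality for Proposition \ref{burk}. The proof below
uses a vector-valued form of partial balayage \cite{GS}. We recall the use of such
obstacle problems to estimate singular integrals from work of Ouyang, Spector and
Stockdale \cite{OSS}.
\end{remark}

\begin{proof}
Since $L_\lambda$ is Lipschitz, we may assume that $v$ is smooth. We may also
regard it as a map on a large flat torus. Put $f=T\nabla v$ and $g=D\nabla v$.

Let $T(\xi)$ and $D(\xi)$ be the linear maps $\eta\mapsto T(\eta\otimes\xi)$ and
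$\eta\mapsto D(\eta\otimes\xi)$. Let $S$ be the Fourier multiplier with symbol
$D(\xi)T(\xi)^*/|\xi|^2$, taken to be zero at $\xi=0$. By \eqref{symbol}, $S$ is a
contraction on $L^2$, and $Sf=g$. Note also that $S\Delta$ is a homogeneous
differential operator of order two.

We first find $u\in W^{2,2}$ and $\mu\in L^\infty$, with values in $\HH^3$, such
that
\begin{equation}\label{obstacle}
f=\mu-\Delta u,\qquad|\mu|\le\lambda,\qquad
\mu=\lambda u/|u|\ \text{ on }E=\{u\ne0\}.
\end{equation}
For $0<\varepsilon\le1$, let $u_\varepsilon$ minimize the convex functional
\[
\int\tfrac12|\nabla u|^2+\lambda\sqrt{\varepsilon^2+|u|^2}-\la f,u\ra .
\]
As $f$ has mean zero, this is coercive on $W^{1,2}$, uniformly in $\varepsilon$.
The Euler equation is $f=\mu_\varepsilon-\Delta u_\varepsilon$, where
$\mu_\varepsilon=\lambda u_\varepsilon(\varepsilon^2+|u_\varepsilon|^2)^{-1/2}$.
So $u_\varepsilon$ is bounded in $W^{2,2}$. Along a sequence $\varepsilon\to0$,
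the maps $u_\varepsilon$ converge weakly and almost everywhere, and the
$\mu_\varepsilon$ converge weak-$*$. The limits satisfy \eqref{obstacle}.

Next, pair \eqref{obstacle} with $u(\delta^2+|u|^2)^{-1/2}$. This is the gradient
of a convex function of $u$, so its pairing with $-\Delta u$ is non-negative.
Letting $\delta\to0$, we get
\begin{equation}\label{kato}
\lambda|E|\le\int_E|f|.
\end{equation}

The gradient of a Sobolev function vanishes almost everywhere on its zero set
\cite[Section 4.2]{EG}. Applying this twice, we have $\nabla^2u=0$ almost
everywhere on the complement $E^c$. Hence $f=\mu$ and $g=S\mu$ there, and
\begin{equation}\label{good}
\int_{E^c}|g|^2\le\int|S\mu|^2\le\int|\mu|^2=\int_{E^c}|f|^2+\lambda^2|E|.
\end{equation}
Since $|f|\le\lambda$ on $E^c$, \eqref{Lmax} gives
\[
\int L_\lambda(|f|,|g|)\ge\int_{E^c}\big(|f|^2-|g|^2\big)
+\int_E\big(2\lambda|f|-\lambda^2\big).
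\]
The first integral on the right is at least $-\lambda^2|E|$ by \eqref{good}. The
second is at least $\lambda^2|E|$ by \eqref{kato}.
\end{proof}

\subsection{The estimate for an OCS}

\begin{proposition}\label{cacc}
Let $J\in W^{1,3/2}_\loc(\Omega)$ be a weak OCS, let $\chi$ be Lipschitz with
compact support in $\Omega$, and put $F=|\chi t-\nabla\chi|$. Then, for every
$\lambda>0$,
\begin{equation}\label{key}
\int\min(F^2,\lambda F)\le7\int|\nabla\chi|\,\min\big(F,\sqrt{\lambda F}\,\big).
\end{equation}
Consequently $J\in W^{1,2}_\loc(\Omega)$, and
$\|\chi t\|_{L^2}\le8\|\nabla\chi\|_{L^2}$.
\end{proposition}

\begin{proof}
Let $v=\chi J$, $e=|\nabla\chi|$ and $y=|D\nabla v|$. By \eqref{two}, we have
$|T\nabla v|=F$ and $y\ge2F-3e$. Hence $y^2\ge4F^2-12Fe$, and \eqref{Lmax} gives
\[
L_{3\lambda}(F,y)\le L_{3\lambda}(F,2F)+12Fe\,\one_{\{F\le3\lambda\}} .
\]
Let $h_\lambda(x)=\int_0^\lambda(x-\sigma)_+\,d\sigma$. This equals $x^2/2$ for
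$x\le\lambda$, and $\lambda x-\lambda^2/2$ for $x>\lambda$. In both ranges one
checks that
\[
L_{3\lambda}(x,2x)=6\big(2\lambda(x-\lambda)_+-h_\lambda(x)\big).
\]
The function $\Psi(\lambda)=\int h_\lambda(F)$ is $C^1$, with
$\Psi'(\lambda)=\int(F-\lambda)_+$. Proposition \ref{burk} therefore yields
\[
\frac{d}{d\lambda}\big(\lambda^{-1/2}\Psi\big)
=\frac{2\lambda\Psi'-\Psi}{2\lambda^{3/2}}
\ge-\lambda^{-3/2}\int_{\{F\le3\lambda\}}Fe .
\]
Now $\lambda^{-1/2}h_\lambda(F)\le F^{3/2}$, which is integrable. By dominated
convergence, $\lambda^{-1/2}\Psi(\lambda)\to0$ as $\lambda\to\infty$. Integrating
from $\lambda$ to $\infty$, we obtain
\[
\Psi(\lambda)\le2\lambda^{1/2}\int Fe\,\max(\lambda,F/3)^{-1/2}
=2\int e\,\min\big(F,\sqrt{3\lambda F}\,\big).
\]
Since $2h_\lambda(x)\ge\min(x^2,\lambda x)$ and $4\sqrt3<7$, this proves
\eqref{key}.

Letting $\lambda\to\infty$ gives $\int F^2\le7\int Fe<\infty$. Thus
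$\|F\|_{L^2}\le7\|e\|_{L^2}$, and the last assertions follow.
\end{proof}

\section{Weak solutions and real quadrics}\label{weak}

\subsection{Two conservation laws}
For smooth structures the next identities are familiar from the theory of
anti-self-dual Hermitian surfaces \cite{Gau,Boyer}. We need them for weak
solutions.

\begin{lemma}\label{laws}
If $J\in W^{1,2}_\loc$ is a weak OCS, then, in the sense of distributions,
\[
\dv t=|t|^2,\qquad\dv(I_at)=0,\quad a=1,2,3 .
\]
\end{lemma}

\begin{proof}
If $f,g\in W^{1,2}_\loc$ and $I$ is a constant skew matrix, then
\begin{equation}\label{null}
\dv(fI\nabla g)=\la\nabla f,I\nabla g\ra,
\end{equation}
by approximation with smooth functions. From \eqref{conseq} and
$\sum J_a\nabla J_a=0$, we have $t=-\frac12\sum_{a\ne b}J_aI_aI_b\nabla J_b$. The
matrices $I_aI_b$ in this sum are skew, so
\[
\dv t=-\tfrac12\sum_{a\ne b}\la\nabla J_a,I_aI_b\nabla J_b\ra
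=\tfrac12\big(|D\nabla J|^2-|\nabla J|^2\big)=|t|^2 .
\]
Next, multiply \eqref{ocs} by $J$ and use $JI_aJ=I_a-2J_aJ$. This gives
\[
I_at=J_aJt-J\nabla J_a=\sum_b\big(\tfrac12J_aI_b\nabla J_b-J_bI_b\nabla J_a\big).
\]
By \eqref{null},
$\dv(I_at)=\frac32\la\nabla J_a,D\nabla J\ra=3\la\nabla J_a,Jt\ra$. Both terms on
the right of \eqref{ocs} are orthogonal to $Jt$, so this vanishes.
\end{proof}

Regard $t$ as a $1$-form. The second identity says that $dt$ is anti-self-dual.
Being also closed, $dt$ has harmonic coefficients, and is therefore real-analytic.

\subsection{Local structure}
The passage from $J$ to a solution of the twistor equation in the next proof
follows the idea of Pontecorvo's treatment of the smooth case \cite{Pont}.

\begin{theorem}\label{local}
Let $J\in W^{1,3/2}_\loc(U)$ be a weak OCS. Let $Z$ be the set of points of $U$
near which $J$ has no continuous representative. Then $J$ is a real-analytic OCS
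on $U\setminus Z$. Near each of its points, $Z$ is either that point alone or a
regular analytic arc.
\end{theorem}

\begin{proof}
By Proposition \ref{cacc}, $J\in W^{1,2}_\loc$. On a ball in $U$, the Poincar\'e
lemma provides an analytic $1$-form $\beta$ with $d\beta=dt$. Then
$t=\beta+\nabla h$ for some $h\in W^{1,2}_\loc$. Lemma \ref{laws} gives
$\Delta h\ge-\dv\beta$. So $h$ is locally the sum of a subharmonic function and a
smooth one, and is locally bounded above.

It follows that $\phi=e^hJ$ belongs to $W^{1,2}_\loc$. By \eqref{ocs},
\[
\nabla\phi_a+\phi_a\beta=e^h(\nabla J_a+J_at)=-I_a(e^hJt),
\]
and hence
\begin{equation}\label{charged}
T\nabla\phi=-T(\phi\otimes\beta).
\end{equation}
By \eqref{symbol}, $(T\nabla)^*(T\nabla)=-\Delta$. Applying $(T\nabla)^*$ to
\eqref{charged}, we obtain a linear elliptic system for $\phi$ with analytic
coefficients. Its solutions are analytic \cite{MN}. Since $\phi\ne0$ almost
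everywhere, $J=\phi/|\phi|$ is an analytic OCS away from the zeros of $\phi$.

At a zero, taken as the origin, let $\phi_k$ be the first non-zero homogeneous
term of the Taylor series. Then \eqref{charged} gives $T\nabla\phi_k=0$, and Lemma
\ref{twistor} leaves two cases. If $\phi_k=\im(q\bar b)$, then $d\phi$ has rank
$3$, and the zero set is locally a regular arc. If $\phi_k=q\eta\bar q$, then
$|\phi_k|=|\eta||q|^2$, and the zero is isolated. In both cases the radial limits
$\phi_k/|\phi_k|$ of $J$ are not all equal. Thus $Z$ coincides, in the ball, with
the zero set of $\phi$.
\end{proof}

\subsection{Entire solutions}

\begin{theorem}\label{entire}
Let $J\in W^{1,3/2}_\loc(\R^4)$ be a weak OCS. Then $J=\phi/|\phi|$ with $\phi$ as
in \eqref{model}, and one of the alternatives of Theorem \ref{t1} holds.
\end{theorem}

\begin{proof}
Proposition \ref{cacc} gives $\int_{B(x,r)}|t|^2\le Cr^2$ for all $x$ and $r$. The
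harmonic form $dt$ equals its convolution with a radial mollifier of radius $r$.
Moving the derivative onto the mollifier, we find
\[
|dt(x)|\le Cr^{-5}\int_{B(x,r)}|t|\le Cr^{-2}.
\]
Hence $dt=0$. We can therefore take $\beta=0$ on all of $\R^4$ in the previous
proof, and Lemma \ref{twistor} shows that $\phi$ has the form \eqref{model}. It
remains to identify these solutions.

Suppose that $\eta=0$. If also $b=0$, then $J$ is constant. If $b\ne0$, we can
write $\phi=\im((q-q_0)\bar b)$. Then $Z$ is a line, and the similarity
$q\mapsto(q-q_0)\bar b$ carries $J$ to $\JJ$.

Suppose that $\eta\ne0$. Since
\[
(q+p)\eta\overline{(q+p)}=q\eta\bar q+2\im(q\eta\bar p)+p\eta\bar p,
\]
a translation reduces $\phi$ to the form $c+q\eta\bar q$. If $c=0$, then
$Z=\{0\}$ and $J=q\eta q^{-1}/|\eta|$. The inversion $q\mapsto q^{-1}$ carries $J$
to the constant structure $q^{-1}Jq=\eta/|\eta|$.

If $c\ne0$, then $Z$ is a round circle, being a rescaled fiber of the Hopf map.
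Send a point of $Z$ to infinity by an orientation-preserving conformal
transformation. The image of $J$ is an OCS away from a line and a point, and it is
discontinuous along the line. Its gradient is locally integrable to the power
$3/2$, as this holds for $\phi/|\phi|$ in every conformal chart: the gradient is
bounded locally by a constant times the inverse distance to $Z\cup\{\infty\}$. By
\eqref{acl} and what we have just proved, the image is one of the solutions above.
Its singular set contains a line, so it is equivalent to $\JJ$.
\end{proof}

\section{Removal of singularities}\label{removal}

We now insert cut-off functions into \eqref{key}. Their gradients can be made
small in $L^{3/2}$, but the right-hand side of \eqref{key} also involves $t$. We
control this term by a Morrey estimate that is uniform in the cut-off.

\begin{proposition}\label{remove}
Let $\Lambda$ be closed in $U$ with $\cH^{5/2}(\Lambda)=0$, and let
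$J\in W^{1,2}_\loc(U\setminus\Lambda)$ be a weak OCS. Then
$J\in W^{1,2}_\loc(U)$.
\end{proposition}

\begin{proof}
Fix $\zeta\in C_c^\infty(U)$ with $0\le\zeta\le1$. By \eqref{acl}, it is enough to
prove that $\zeta t\in L^2$. We may assume that $\Lambda$ meets $\supp\zeta$.
Below, $C$ denotes constants depending only on $\zeta$.

\smallskip
\emph{The covering.} Given $0<\varepsilon<1$, cover $\Lambda\cap\supp\zeta$ by
finitely many open balls $B_i=B(x_i,r_i)$ with $\sum r_i^{5/2}<\varepsilon$. Put
\[
I(x,r)=\{i:r_i\le r,\ |x_i-x|\le4r\}.
\]
We may assume that
\begin{equation}\label{pack}
\sum_{i\in I(x,r)}r_i^{5/2}\le(5r)^{5/2}\qquad\text{for all }x\text{ and }r .
\end{equation}
Indeed, if this fails for some $x$ and $r$, replace the balls indexed by $I(x,r)$
with the single ball $B(x,5r)$. This lowers both $\sum r_i^{5/2}$ and the number
of balls, so the process stops.

Define
\[
\tau(x)=\max_i\,\min\big(1,(2-|x-x_i|/r_i)_+\big),\qquad
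\chi=\zeta(1-\tau),\qquad w=\chi|t|.
\]
Then $\chi$ is Lipschitz, with compact support in $U\setminus\Lambda$. For a set
$I$ of indices, let $H_I=\max_{i\in I}r_i^{-1}\one_{2B_i}$. We write $H$ when $I$
contains all indices, so that $|\nabla\tau|\le H$ almost everywhere.

\smallskip
\emph{The Morrey bound.} Since $w\in L^1$, the number
\[
m=\sup\Big\{r^{-3}\int_{B(x,r)}w\ :\ x\in\R^4,\ \min_ir_i\le r\le1\Big\}
\]
is finite. We claim that $m\le C$.

Let $r$ be in the range defining $m$. A ball of radius $2r$ is covered by a
bounded number of balls of radius $r$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{half}
\int_{B(x,2r)}w^{1/2}\le Cm^{1/2}r^{7/2}.
\end{equation}
Applying this to the balls $2B_i$, we get
\begin{equation}\label{HI}
\int\big(w^{1/2}H_I+H_I^{3/2}\big)\le C(1+m^{1/2})\sum_{i\in I}r_i^{5/2},
\qquad\int H_I\le C\sum_{i\in I}r_i^3 .
\end{equation}

Fix $x$ and such an $r$. Let $\psi$ be a function with values in $[0,1]$ that
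equals $1$ on $B(x,r)$, vanishes outside $B(x,2r)$, and satisfies
$|\nabla\psi|\le1/r$. The balls with $r_i>r$ contribute at most $1/r$ to $H$. If
$r_i\le r$ and $2B_i$ meets $B(x,2r)$, then $i\in I(x,r)$. Hence
\[
|\nabla(\psi\chi)|\le e:=Cr^{-1}\one_{B(x,2r)}+H_{I(x,r)} .
\]
The function $F'=|\psi\chi t-\nabla(\psi\chi)|$ is at most $w+e$, and on $B(x,r)$
it is at least $w-e$. Apply \eqref{key} to $\psi\chi$ with $\lambda=1/r$. Using
\eqref{pack}, \eqref{half} and \eqref{HI}, we obtain
\[
\int\min(F'^2,F'/r)\le7r^{-1/2}\int e\,(w+e)^{1/2}\le C(1+m^{1/2})r^2 .
\]
Also $F'\le1/r+r\min(F'^2,F'/r)$, and $\int e\le Cr^3$ by \eqref{pack} and
\eqref{HI}. Therefore
\[
\int_{B(x,r)}w\le C(1+m^{1/2})r^3 .
\]
Taking the supremum gives $m\le C(1+m^{1/2})$, which proves the claim.

\smallskip
\emph{The limit.} Let $F=|\chi t-\nabla\chi|$, so that $F\le w+|\nabla\zeta|+H$.
The claim, used with $r=1$, and \eqref{HI} show that
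\[
\int F\le C,\qquad\int HF^{1/2}\le C\varepsilon .
\]
Since $|\nabla\chi|\le|\nabla\zeta|+H$, inequality \eqref{key} gives
\[
\int\min(F^2,\lambda F)\le7\int|\nabla\zeta|F+7\lambda^{1/2}\int HF^{1/2}
\le C+C\lambda^{1/2}\varepsilon .
\]
Outside $\bigcup2B_i$, a set of measure at most $C\varepsilon$, the function $F$
agrees almost everywhere with $F_0=|\zeta t-\nabla\zeta|$. Let $\varepsilon\to0$
with $\lambda$ fixed. Fatou's lemma gives $\int\min(F_0^2,\lambda F_0)\le C$.
Letting $\lambda\to\infty$, we conclude that $F_0\in L^2$, and hence
$\zeta t\in L^2$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{t1}, and of Theorem \ref{t3} under (a) or (c))]
The structure $J$ is a weak OCS in $W^{1,3/2}_\loc(U)$. This follows from
Proposition \ref{remove} in case (a), and from \eqref{acl} in case (c). Now apply
Theorem \ref{local} and, if $U=\R^4$, Theorem \ref{entire}. The set $Z$ consists
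of the points where $J$ cannot be extended continuously. So $Z\subset\Lambda$, and
the domain $U\setminus Z$ is maximal.
\end{proof}

\section{Singular sets in hypersurfaces}\label{hyper}

\subsection{An energy bound}
The energy of an OCS inside a closed hypersurface is bounded in terms of the
hypersurface alone.

\begin{lemma}\label{energy}
Let $J\in W^{1,2}_\loc(W)$ be a weak OCS, and let $\rho$ be smooth on $W$. Suppose
that $\{\rho\ge c_1\}$ is compact, and that $\nabla\rho\ne0$ on
$\{c_1\le\rho\le c_2\}$. Then, for almost every $c\in(c_1,c_2)$,
\[
\int_{\{\rho>c\}}|t|^2\le3K\,\cH^3(\Sigma),
\]
where $\Sigma=\{\rho=c\}$, and $K$ bounds the absolute values of its principal
curvatures.
\end{lemma}

\begin{proof}
Let $\nu$ be the outer unit normal of $\Sigma$, and let $\kappa=d\nu$ be its shape
operator. For almost every $c$, the restriction of $J$ belongs to
$W^{1,2}(\Sigma)$, with tangential derivative given by \eqref{ocs}. For almost
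every $c$, Lemma \ref{laws} also gives
\begin{equation}\label{flux}
\int_{\{\rho>c\}}|t|^2=\int_\Sigma t_0,\qquad t_0=\la t,\nu\ra .
\end{equation}
Fix such a $c$. The vector field $n=J\nu$ is tangent to $\Sigma$ and has unit
length. Bochner's formula extends to $W^{1,2}$ vector fields by density, so
\[
\int_\Sigma(\dv n)^2-\tr(\nabla n\circ\nabla n)=\int_\Sigma\Ric(n,n)
\le2K^2\cH^3(\Sigma).
\]
Here the derivatives are those of $\Sigma$, and the inequality comes from the
Gauss equation.

Let $P$ be the plane orthogonal to $\nu$ and $n$. As $|n|=1$, the endomorphism
$\nabla n$ takes values in $P$. The integrand on the left is therefore $2\det N$,
where $N$ is the restriction of $\nabla n$ to $P$.

To compute $N$, assume that $J=I_3$ at the given point, so that $P$ is spanned by
$I_1\nu$ and $I_2\nu$. Put $t_3=\la t,n\ra$. For $e\in P$, \eqref{frame} gives
\[
(\partial_eJ)\nu=\la I_2t,e\ra I_1\nu-\la I_1t,e\ra I_2\nu=t_3e-t_0Je .
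\]
Let $\kappa_P$ be the compression of $\kappa$ to $P$, with eigenvalues
$\mu_1,\mu_2\in[-K,K]$. Then $N=J(\kappa_P-t_0-t_3J)$, and
\[
\det N=(t_0-\mu_1)(t_0-\mu_2)+t_3^2\ge(|t_0|-K)_+^2-K^2 .
\]
It follows that $\int_\Sigma(|t_0|-K)_+^2\le2K^2\cH^3(\Sigma)$. Hence
$\int_\Sigma|t_0|\le(1+\sqrt2)K\cH^3(\Sigma)$, and \eqref{flux} completes the
proof.
\end{proof}

\subsection{Null subsets of a hypersurface}

\begin{proposition}\label{onehyp}
Let $M\subset U$ be an embedded $C^{1,\alpha}$ hypersurface, with
$1/2<\alpha\le1$. Let $\Lambda\subset M$ be closed in $U$, with
$\cH^3(\Lambda)=0$. Then every weak OCS $J\in W^{1,2}_\loc(U\setminus\Lambda)$
belongs to $W^{1,2}_\loc(U)$.
\end{proposition}

\begin{proof}
Fix $x\in\Lambda$, and flatten $M$ near $x$ by a $C^{1,\alpha}$ diffeomorphism. A
small half-ball lies in a slightly larger smooth bounded domain on the same side
of the hyperplane. So each side of $M$ near $x$ is contained in a bounded
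$C^{1,\alpha}$ domain $W\subset U\setminus M$. Write $W=\{\rho>0\}$, where
$\rho\in C^{1,\alpha}(\R^4)$ is a negative constant outside a compact set, and
$\nabla\rho\ne0$ on $\{\rho=0\}$.

Let $\rho_\sigma$ be a radial mollification of $\rho$ at scale $\sigma$. Then
$\rho_\sigma\to\rho$ in $C^1$, and
\[
|\rho_\sigma-\rho|\le C_0\sigma^{1+\alpha},\qquad
|\nabla^2\rho_\sigma|\le C\sigma^{\alpha-1}.
\]
Put $\varepsilon=4C_0\sigma^{1+\alpha}$, with $\sigma$ small. For
$\varepsilon/2\le c\le3\varepsilon/4$, the set $\{\rho_\sigma\ge c\}$ is compact in
$W$, and $\{\rho_\sigma>c\}$ contains $\{\rho>\varepsilon\}$. The level set
$\{\rho_\sigma=c\}$ is regular, has bounded area, and has curvatures at most
$C\sigma^{\alpha-1}$. Lemma \ref{energy} gives
\[
\int_{\{\rho>\varepsilon\}}|t|^2\le C\varepsilon^{-\gamma},\qquad
\gamma=\frac{1-\alpha}{1+\alpha}<\frac13 .
\]
The layer $\{\varepsilon<\rho\le2\varepsilon\}$ has volume at most $C\varepsilon$.
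By H\"older's inequality, the integral of $|t|^{3/2}$ over it is at most
$C\varepsilon^{(1-3\gamma)/4}$. Summing over dyadic values of $\varepsilon$, we get
$t\in L^{3/2}(W)$.

This holds on both sides of $M$, so $t$ is in $L^{3/2}$ near $x$. The result now
follows from \eqref{acl} and Proposition \ref{cacc}.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{t3} under (b))]
Let $\Lambda^*\subset\Lambda$ be the set of points of $U$ having no neighborhood on
which $J\in W^{1,2}$. It is closed in $U$, and it is covered by countably many
compact sets, each lying in one of the given hypersurfaces. Suppose that
$\Lambda^*$ is non-empty. By Baire's theorem there is a ball $B\subset U$ such
that $\Lambda^*\cap B$ is non-empty and lies in a single hypersurface. Proposition
\ref{onehyp} then gives $J\in W^{1,2}_\loc(B)$, a contradiction. Thus
$\Lambda^*$ is empty, and case (c) applies.
\end{proof}

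\subsection{Clifford tori}
The examples showing that the exponent $3$ is sharp are the quadrics of
\cite[Section 6.2]{SV}.

\begin{proof}[Proof (of Theorem \ref{t2})]
The first assertion is Theorem \ref{t3}(b) with $U=\R^4$. For the second, fix
$0<\theta<\pi/2$ and consider, in the twistor coordinates of \cite{SV}, the quadric
\[
e^{i\theta}(\xi_0^2+\xi_{12}^2)+e^{-i\theta}(W_1^2+W_2^2)=0 .
\]
Write points of $\R^4=\mathbb{C}^2$ as $\mathbf z=\mathbf x+i\mathbf y$. The
restriction of this equation to the twistor line over $\mathbf z$ has discriminant
$-\delta$, where
\[
\delta=e^{2i\theta}+e^{-2i\theta}|\mathbf z|^4+2\big(|\mathbf x|^2-|\mathbf y|^2\big).
\]
The function $\delta$ is real only on the unit sphere, and there it equals
$4(|\mathbf x|^2-\sin^2\theta)$. So $\delta\in(-\infty,0]$ exactly on the solid
torus
\[
C_\theta=\{\mathbf z\in S^3:|\mathbf x|\le\sin\theta\},\qquad
\cH^3(C_\theta)=2\pi^2\sin^2\theta .
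\]
On $\R^4\setminus C_\theta$, the principal square root of $\delta$ selects one of
the two roots smoothly. The resulting section has a holomorphic graph, so it is an
OCS \cite[Section 2.6]{SV}.

The imaginary part of $\delta$ changes sign across $S^3$. Hence, at each point of
the relative interior of $C_\theta$, the two one-sided limits of this OCS are the
two distinct roots. It is therefore not of the form given in Theorem \ref{t1}.
Finally, $\cH^3(C_\theta)\to0$ as $\theta\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agazzi} A. Agazzi, K. Astala, R. Ba\~nuelos, G. Bruno, G. Cassese,
D. Faraco, A. Guerra, et al., \emph{Sharp higher integrability theory, Part I: The
$L^p$-norm of the Beurling--Ahlfors transform}, arXiv:2609.28311 (2026).

\bibitem{AB} A. Altavilla and E. Ballico, \emph{Three topological results on the
twistor discriminant locus in the 4-sphere}, Milan J. Math. \textbf{87} (2019),
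57--72.

\bibitem{ACMOU} K. Astala, A. Clop, J. Mateu, J. Orobitg and I. Uriarte-Tuero,
\emph{Distortion of Hausdorff measures and improved Painlev\'e removability for
quasiregular mappings}, Duke Math. J. \textbf{141} (2008), 539--571.

\bibitem{BM} A. Baernstein II and S. Montgomery-Smith, \emph{Some conjectures about
integral means of $\partial f$ and $\bar\partial f$}, Complex analysis and
differential equations (Uppsala, 1997), Uppsala Univ., 1999, 92--109.

\bibitem{Boyer} C. P. Boyer, \emph{Conformal duality and compact complex surfaces},
Math. Ann. \textbf{274} (1986), 517--526.

\bibitem{Burk} D. L. Burkholder, \emph{Explorations in martingale theory and its
applications}, Lecture Notes in Math. 1464, Springer, 1991, 1--66.

\bibitem{Ch1} E. M. Chirka, \emph{On the removable singularities of complex
analytic sets}, arXiv:1701.02170 (2017).

\bibitem{Ch2} E. M. Chirka, \emph{Orthogonal complex structures in $\R^4$}, Russian
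Math. Surveys \textbf{73} (2018), 91--159.

\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure theory and fine
properties of functions}, CRC Press, 1992.

\bibitem{Gau} P. Gauduchon, \emph{La 1-forme de torsion d'une vari\'et\'e
hermitienne compacte}, Math. Ann. \textbf{267} (1984), 495--518.

\bibitem{GSS} G. Gentili, S. Salamon and C. Stoppato, \emph{Twistor transforms of
quaternionic functions and orthogonal complex structures}, J. Eur. Math. Soc.
\textbf{16} (2014), 2323--2353.

\bibitem{GH} A. Gray and L. M. Hervella, \emph{The sixteen classes of almost
Hermitian manifolds and their linear invariants}, Ann. Mat. Pura Appl.
\textbf{123} (1980), 35--58.

\bibitem{GS} B. Gustafsson and M. Sakai, \emph{Properties of some balayage
operators, with applications to quadrature domains and moving boundary problems},
Nonlinear Anal. \textbf{22} (1994), 1221--1245.

\bibitem{IM} T. Iwaniec and G. Martin, \emph{Quasiregular mappings in even
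dimensions}, Acta Math. \textbf{170} (1993), 29--81.

\bibitem{MN} C. B. Morrey and L. Nirenberg, \emph{On the analyticity of the
solutions of linear elliptic systems of partial differential equations}, Comm. Pure
Appl. Math. \textbf{10} (1957), 271--290.

\bibitem{OSS} Y. Ouyang, D. Spector and C. B. Stockdale, \emph{A dimension-free
weak-type $(1,1)$ bound for the vector Riesz transform}, preprint (cited from
memory, for attribution only).

\bibitem{Pont} M. Pontecorvo, \emph{On twistor spaces of anti-self-dual Hermitian
surfaces}, Trans. Amer. Math. Soc. \textbf{331} (1992), 653--661.

\bibitem{SV} S. Salamon and J. Viaclovsky, \emph{Orthogonal complex structures on
domains in $\R^4$}, Math. Ann. \textbf{343} (2009), 853--899; arXiv:0704.3422.

\bibitem{Wood} J. C. Wood, \emph{Harmonic morphisms and Hermitian structures on
Einstein 4-manifolds}, Internat. J. Math. \textbf{3} (1992), 415--439.

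\end{thebibliography}
\end{document}
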